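\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand\ra{\rightarrow}
\newcommand{\iso}{\cong}
\newcommand{\ovl}{\overline}
\newcommand{\g}{{\mathfrak g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{qn}[equation]{Question}

\subjclass[2020]{20G15 (20C20, 20G41, 14L24)}
\keywords{Reductive algebraic groups; finite representation type; cyclic Sylow subgroups; finite group schemes; conjugacy classes}

\title[Higman's theorem for reductive groups]
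{On Higman's theorem and a question of K\"ulshammer for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We determine the finite groups that have only finitely many conjugacy classes of homomorphisms into every reductive group over $k$. They are the groups with cyclic Sylow $p$-subgroups that have no section $\Alt_5$, $\PSL_2(7)$ or $\PSL_2(8)$ when $p=3$, and no section $\Alt_6$ when $p=5$. This is the analogue for reductive groups of D.\,G.\ Higman's theorem on finite representation type. It also tells us exactly which groups with cyclic Sylow $p$-subgroups give a positive answer to a question of B.\ K\"ulshammer for all reductive groups.

We solve the same problem for commutative and for unipotent finite group schemes, where there are no exceptions. This rests on a criterion for a reductive group to have finitely many orbits in a fibre of a quotient map. The criterion also gives a short, case-free proof that there are finitely many unipotent classes and nilpotent orbits in every characteristic.
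\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a linear algebraic group over $k$ and let $H$ be a finite group. The elements of $\Hom(H,G)$ are called {\em representations} of $H$ in $G$. We say that $(G,H)$ has {\em finite type} if they fall into finitely many $G$-conjugacy classes, and {\em infinite type} otherwise. By a theorem of D.\,G.\ Higman \cite{higman}, $(\GL_n(k),H)$ has finite type for all $n$ precisely when the Sylow $p$-subgroups of $H$ are cyclic. Our main result says what happens when $\GL_n(k)$ is replaced by an arbitrary, possibly non-connected, reductive group.

\begin{thm}
\label{thm:main}
Let $H$ be a finite group. Then $(G,H)$ has finite type for every reductive group $G$ if and only if the following hold:
\begin{itemize}
\item[(i)] the Sylow $p$-subgroups of $H$ are cyclic;
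\item[(ii)] if $p=3$ then no section of $H$ is isomorphic to $\Alt_5$, $\PSL_2(7)$ or $\PSL_2(8)$;
\item[(iii)] if $p=5$ then no section of $H$ is isomorphic to $\Alt_6$.
\end{itemize}
\end{thm}

\noindent (A section is a quotient of a subgroup.) So the only obstructions beyond Higman's are the four smallest nonabelian simple groups. Each is detected by a simple group of exceptional type.

\begin{thm}
\label{thm:families}
If $p=3$ then $(F_4,\Alt_5)$, $(E_6,\PSL_2(7))$ and $(E_8,\PSL_2(8))$ have infinite type. If $p=5$ then $(E_8,\Alt_6)$ has infinite type.
\end{thm}

The motivation is a question that arose in K\"ulshammer's work on Donovan's conjecture \cite[Sec.\ 2]{kuls}.

\begin{qn}
\label{qn:K}
Let $U$ be a Sylow $p$-subgroup of $H$. Does the restriction map from $\Hom(H,G)/G$ to $\Hom(U,G)/G$ have finite fibres?
\end{qn}

\noindent The answer is yes for $\GL_n(k)$ \cite{kuls} and for connected reductive groups in good characteristic \cite{slodowy}. Cram \cite{cram}, Bate, Martin and R\"ohrle \cite{BMR_kuls} and Uchiyama \cite{uchiyama} found counterexamples in characteristic $2$. Lond and Martin \cite{LM} extended the question to algebraic groups $H$ and obtained positive answers in several cases.

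Suppose $G$ is reductive and $U$ is cyclic. Then $(G,U)$ has finite type, because $G$ has finitely many unipotent classes \cite{lusztig}, \cite{spaltenstein}, \cite{guralnick}. Hence Question~\ref{qn:K} asks whether $(G,H)$ has finite type. Lond and Martin proved that it does if $H$ has a normal $p$-complement \cite[Prop.\ 4.16]{LM} or if $U$ is normal \cite[Thm.\ 4.6]{LM}. Together with Slodowy's theorem, these are the results closest to Theorem~\ref{thm:main}. Three of the pairs in Theorem~\ref{thm:families} show that the answer can be no even when $U$ has order $p$.

The definition of finite type makes sense for a finite group scheme $H$. Our next result covers all commutative and all unipotent finite group schemes, and it contains \cite[Prop.\ 4.16]{LM}.

\begin{thm}
\label{thm:scheme}
Let $H$ be a finite group scheme over $k$ with a linearly reductive normal subgroup scheme $N$ such that $H/N$ is unipotent. Then $(G,H)$ has finite type for every reductive group $G$ if and only if $\dim \Hom(H,{\mathbb G}_a)\leq 1$.
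\end{thm}

\noindent Two cases are known. For $H={\mathbb Z}/p^m{\mathbb Z}$ we get the finiteness of the number of unipotent classes, which Lusztig \cite{lusztig} proved using Deligne--Lusztig theory. For the Cartier dual of $\alpha_{p^m}$ we get the finiteness of the number of nilpotent orbits in $\Lie(G)$. In bad characteristic this was established type by type, the last cases by Holt and Spaltenstein with the aid of a computer \cite{HS}. We use neither result. Among the other cases are the torsion subgroup schemes of a supersingular elliptic curve; see Corollary~\ref{cor:elliptic}.

Theorem~\ref{thm:scheme} is deduced from the following criterion, in which $V_\lambda$ is the unipotent radical of the parabolic subgroup attached to a cocharacter $\lambda$.

\begin{thm}
\label{thm:crit}
Let a connected reductive group $G$ act on an affine variety $X$. Let $x_0\in X$ have closed orbit, and let $S$ be a maximal torus of the stabiliser of $x_0$. For a cocharacter $\lambda$ of $S$, set $X_\lambda=\{x\in X\mid \lim_{a\to 0}\lambda(a)\cdot x=x_0\}$. Suppose that
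$$ \dim(X_\lambda\cap X_\mu)\leq \dim(V_\lambda\cap V_\mu) $$
for all cocharacters $\lambda,\mu$ of $S$. Then only finitely many orbits have $x_0$ in their closure.
\end{thm}

\noindent The proof compares two dimension estimates. The upper bound comes from Steinberg's variety of triples \cite{steinberg}. The lower bound is an elementary inequality for attracting and repelling sets, of the kind familiar from hyperbolic localisation \cite{braden}.

For $p\neq 3,5$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:scheme}, Slodowy's theorem and a reduction to simple groups. For $p=3,5$ we study the representations near a completely reducible one by degenerating them to a cone in $H^1(H,\Lie(G))$. This serves as a substitute for Luna's slice theorem. We also need the list, due to Liebeck and Seitz \cite{LS99}, of finite simple subgroups of exceptional groups, which relies on the classification of finite simple groups. The use of the $1$-cohomology of unipotent radicals to construct families of subgroups follows \cite{LS96}, \cite{stewart} and \cite{LM}.

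Section~\ref{sec:prelim} collects background material, and Theorems~\ref{thm:scheme} and \ref{thm:crit} are proved in Section~\ref{sec:crit}. The reduction to simple groups is in Section~\ref{sec:reduction} and the degeneration argument is in Section~\ref{sec:cone}. We prove Theorem~\ref{thm:families} in Section~\ref{sec:families}. The remaining simple groups are treated in Sections~\ref{sec:simple} and \ref{sec:alt5}, at the end of which we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

Varieties need not be irreducible. Algebraic groups are affine and smooth, and stabilisers and centralisers carry their reduced structure. We write $\g=\Lie(G)$, and $Y(G)$ for the set of cocharacters of $G$. Modules are finite-dimensional. For an $H$-module $W$ we set $h^i(W)=\dim H^i(H,W)$, and $[W:D]$ is the multiplicity of a simple module $D$ as a composition factor of $W$.

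Let $G$ be connected and reductive. Each $\lambda\in Y(G)$ gives a parabolic subgroup $P_\lambda=L_\lambda\ltimes V_\lambda$. Suppose $G$ acts on an affine variety $X$. A point with closed orbit has reductive stabiliser \cite[Thm.\ A]{rich}. We use Kempf's theorem \cite[Cor.\ 3.5]{kempf} in the following form. For every $x\in X$ there exists $\lambda\in Y(G)$ such that $G_x\leq P_\lambda$ and $\lim_{a\to 0}\lambda(a)\cdot x$ lies in the unique closed orbit in $\ovl{G\cdot x}$. Every $P_\lambda$-conjugate of $\lambda$ has the same properties. The {\em nullcone} of a $G$-module is the set of vectors whose orbit closure contains $0$.

If $H$ is a finite group scheme and $G$ is any algebraic group, then $\Hom(H,G)$ is the set of $k$-points of an affine scheme of finite type. Its tangent space at $\rho$ is $Z^1(H,\g)$, where $H$ acts through $\rho$, and
\begin{equation}
\label{eqn:Z1}
 \dim Z^1(H,\g)=\dim \g-h^0(\g)+h^1(\g).
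\end{equation}
We say that $\rho$ {\em degenerates} to $\omega$ if $\omega\in \ovl{G\cdot \rho}$.

Now let $H$ be a finite group and let $G$ be connected and reductive. The closed orbits in $\Hom(H,G)$ are those of the $G$-completely reducible ($G$-cr) representations, and they are finite in number \cite[Cors.\ 3.7 and 3.8]{BMR}. If $\omega$ is $G$-cr and $S$ is a maximal torus of $C_G(\omega(H))$, then $\omega$ is {\em $L$-irreducible} for $L=C_G(S)$: that is, its image lies in no proper parabolic subgroup of $L$. We then have $S=Z(L)^0=C_L(\omega(H))^0$. Conversely, an irreducible representation in a Levi subgroup is $G$-cr \cite[Cor.\ 3.5]{BMR}.

We need two results of Slodowy.

\begin{thm}[{\cite[I.5, Thm.\ 3]{slodowy}}]
\label{thm:good}
If $G$ is connected and reductive and $p$ is good for $G$, then the answer to Question~\ref{qn:K} is yes.
\end{thm}

\begin{lem}[{cf.\ \cite[II.4]{slodowy}}]
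\label{lem:smooth}
Let $U$ be a Sylow $p$-subgroup of $H$ and let $\sigma\in\Hom(U,G)$ satisfy $\dim C_G(\sigma(U))=\dim\g^U$. Then the extensions $\rho$ of $\sigma$ to $H$ lie in finitely many conjugacy classes, and each satisfies $\dim C_G(\rho(H))=\dim \g^H$.
\end{lem}

\begin{proof}
A tangent vector at $\rho$ to the variety of extensions is a $1$-cocycle vanishing on $U$, so it is the coboundary of an element of $\g^U$. Hence the tangent space has dimension at most
$$ \dim\g^U-\dim\g^H\leq \dim C_G(\sigma(U))-\dim C_G(\rho(H)). $$
The right-hand side is the dimension of $C_G(\sigma(U))\cdot\rho$. So equality holds and every orbit is open.
\end{proof}

Brauer characters, indicators and Brauer trees of the finite groups below can be found in \cite{modatlas} and \cite{burkhardt}. For restrictions of modules for exceptional groups to reductive subgroups we use \cite[Sec.\ 2]{LS96}.

Suppose $H$ is nonabelian simple with nontrivial cyclic Sylow $p$-subgroups. The trivial character is a leaf of its Brauer tree. So there is exactly one simple module $D$ with $h^1(D)\neq 0$; it is nontrivial and $h^1(D)=1$. Since $h^1-h^0$ is subadditive on short exact sequences, every module $W$ satisfies
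\begin{equation}
\label{eqn:pressure}
 h^1(W)\leq [W:D]\qquad\mbox{and}\qquad h^1(W)-h^0(W)\leq [W:D]-[W:k].
\end{equation}
Counts of this kind are used extensively in \cite{litterick} and \cite{craven}.

Finally, let $p=3$ and let $W$ be the $7$-dimensional module for $G_2$. The Weyl modules of dimensions $1$, $7$ and $27$ are simple, so there are no extensions between them. Writing $W_{27}$ for the last, we have
\begin{equation}
\label{eqn:G2}
 \Lambda^3W\iso k\oplus W\oplus W_{27},\qquad S^2W\iso k\oplus W_{27},\qquad H^1(G_2,W)=0.
\end{equation}

\section{A finiteness criterion}
\label{sec:crit}

\begin{lem}
\label{lem:hyp}
Let $W=W^-\oplus W^0\oplus W^+$ be a $k^*$-module, decomposed according to the signs of the weights. Let $Y\subseteq W$ be an irreducible closed $k^*$-stable subvariety containing $0$. Then
$$ \dim Y\leq \dim(Y\cap W^-)+\dim(Y\cap W^0)+\dim(Y\cap W^+). $$
\end{lem}

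\begin{proof}
For each sign, choose $\dim(Y\cap W^\pm)$ weighted homogeneous polynomials on $W^\pm$ whose only common zero on $Y\cap W^\pm$ is $0$. Choose $\dim(Y\cap W^0)$ polynomials on $W^0$ that vanish at $0$ and have finitely many common zeros on $Y\cap W^0$. Regard all of these as functions on $W$, and let $Z$ be an irreducible component through $0$ of their zero set in $Y$. Then $Z$ is $k^*$-stable.

The nullcone of $W$ is $W^+\cup W^-$, and it meets $Z$ only in $0$. So the restriction to $Z$ of the quotient map $W\ra W/\!\!/k^*$ has a nonempty finite fibre, and is therefore generically finite. As it is constant on orbits, $k^*$ acts trivially on $Z$. Thus $Z\subseteq W^0$, so $Z=\{0\}$. Now apply Krull's height theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Replacing $X$ with a fibre of $X\ra X/\!\!/G$, we can assume that every orbit has $x_0$ in its closure. Set $L=C_G(S)$, $F=L\cdot x_0$ and $f=\dim L-\dim S$.

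We first describe the fixed point set $X^S$. Let $x\in X^S$ have closed $L$-orbit. The cocharacter in Kempf's theorem can be chosen to commute with $S$, so $x\in G\cdot x_0$. Then $S$ is a maximal torus of the reductive group $G_x$. Hence $L_x^0=S$ and $x\in N_G(S)\cdot x_0$. So the closed $L$-orbits in $X^S$ have dimension $f$, which is the largest possible, and therefore all $L$-orbits in $X^S$ are closed. Thus $X^S=N_G(S)\cdot x_0$ has dimension $f$, and $F$ is closed.

Choose $\lambda\in Y(S)$ such that $L_\lambda=L$ and the fixed point set of $\lambda$ in $X$ is $X^S$. Set $P=P_\lambda$ and $n=\dim G/P$. Let $X^+=L\cdot X_\lambda$ be the set of points whose limit under $\lambda$ exists and lies in $F$. It is closed and $P$-stable. We claim that the variety
$$ Z=\{(x,g_1P,g_2P)\in X\times G/P\times G/P\mid x\in g_1X^+\cap g_2X^+\} $$
has dimension at most $2n+f$.

Let $T$ be a maximal torus of $L$. Each of the finitely many $G$-orbits on $G/P\times G/P$ contains a point $(P,gP)$ with $g\in N_G(T)$. Set $\mu=g\cdot\lambda$, and suppose the closed $T$-stable set $X^+\cap gX^+$ is nonempty. Taking the limit of one of its points under $\lambda$ and then under $\mu$, we obtain a point of $F\cap gF$. This point is fixed by the subtorus $gSg^{-1}$ of $L$, so $gSg^{-1}=S$. Hence $\mu\in Y(S)$, $L_\mu=L$ and $gF=F$.

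If $x\in X_\lambda\cap gX^+$ then $x_0$ and $\lim_{a\to0}\mu(a)\cdot x$ are both $S$-fixed points of $\ovl{S\cdot x}$, so they are equal. Thus the $L$-equivariant limit map $X^+\cap gX^+\ra F$ has fibre $X_\lambda\cap X_\mu$ over $x_0$. The stabiliser of $(P,gP)$ is $L(V_\lambda\cap V_\mu)$. So the part of $Z$ lying over this orbit has dimension
$$ 2n-\dim(V_\lambda\cap V_\mu)+f+\dim(X_\lambda\cap X_\mu)\leq 2n+f, $$
which proves the claim.

For $x\in X$, set $d(x)=\dim\{gP\mid x\in gX^+\}$, with $\dim\emptyset=-\infty$. This function is $G$-invariant and upper semicontinuous. Let $Y$ be a $G$-stable locally closed subset on which it takes a constant value $d\geq 0$. The part of $Z$ over $Y$ has dimension $\dim Y+2d$, so
\begin{equation}
\label{eqn:semismall}
 \dim Y+2d\leq 2n+f.
\end{equation}
The two projections of $\{(y,gP)\mid y\in Y\cap gX^+\}$ show that $\dim Y+d=n+f+\dim(Y\cap X_\lambda)$. Therefore
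\begin{equation}
\label{eqn:half}
 \dim(Y\cap X_\lambda)\leq \tfrac12(\dim Y-f),
\end{equation}
with equality if and only if equality holds in (\ref{eqn:semismall}). By partitioning according to the value of $d$, we see that (\ref{eqn:half}) holds for every $G$-stable locally closed subset $Y$. It also holds with $-\lambda$ in place of $\lambda$.

Let $O$ be any orbit. Embed $\ovl{O}$ equivariantly in a module for $\lambda(k^*)$, with $x_0$ going to $0$. Lemma~\ref{lem:hyp} gives
$$ \dim O\leq \dim(\ovl{O}\cap X_{-\lambda})+f+\dim(\ovl{O}\cap X_\lambda). $$
By (\ref{eqn:half}) for $\pm\lambda$, it follows that $\dim(\ovl{O}\cap X_\lambda)=\frac12(\dim O-f)$. By (\ref{eqn:half}) again, $\ovl{O}\setminus O$ meets $X_\lambda$ in a set of smaller dimension. So $O$ meets $X_\lambda$, and equality holds in (\ref{eqn:semismall}) for $Y=O$.

Now partition $X$ into finitely many irreducible $G$-stable locally closed subsets $Y$ on which $d$ is constant. If $O\subseteq Y$ is an orbit then $\dim O=2n+f-2d\geq\dim Y$. So each $Y$ is a single orbit.
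\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Two nonzero homomorphisms from $H$ to a root group of $\SL_2(k)$ are $\SL_2(k)$-conjugate only if they are proportional. So the condition is necessary.

Suppose it holds. The group algebra of $H/N$ is local, and $\dim H^1(H/N,k)\leq 1$, so this algebra is isomorphic to $k[t]/(t^m)$ for some $m$. Let $W$ be an $H$-module. We have $H^i(H,W)=H^i(H/N,W^N)$. Thus $h^0(W)$ is the number of Jordan blocks of $t$ on $W^N$, and $h^1(W)$ is the number of those of size less than $m$. Hence
\begin{equation}
\label{eqn:small}
 \dim Z^1(H,W)\leq\dim W.
\end{equation}
In particular, $\dim\Hom(H,K)\leq\dim K$ for every algebraic group $K$.

Let $G^0$ act on $X=\Hom(H,G)$. Let $\omega$ have closed orbit, let $S$ be a maximal torus of its stabiliser and set $L=C_G(S)$. Centralisers of tori are smooth, so $\omega\in\Hom(H,L)$. The stabiliser of $\omega$ is reductive, so $L^0\cdot\omega$ has dimension $\dim L/S$. The map $\Hom(H,L)\ra\Hom(H,L/S)$ has finite fibres, as $S$ is central in $L$ and $\Hom(H,S)$ is finite. Hence $L^0\cdot\omega$ is dense in an irreducible component of $\Hom(H,L)$. There are finitely many possibilities for $L$ up to $G^0$-conjugacy, so $X$ contains finitely many closed orbits.

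Let $\lambda,\mu\in Y(S)$. The scheme-theoretic intersection $V=V_\lambda\cap V_\mu$ is a product of root groups and is normalised by $L$. With $x_0=\omega$, the elements of $X_\lambda\cap X_\mu$ are the products $c\,\omega$, where $c\colon H\ra V$ is a $1$-cocycle. The tangent spaces to the scheme of such cocycles have the form $Z^1(H,\Lie(V))$. By (\ref{eqn:small}), $\dim(X_\lambda\cap X_\mu)\leq\dim V$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{cor}
\label{cor:elliptic}
Let $G$ be reductive and let ${\mathcal E}$ be an elliptic curve over $k$. For each $n\geq 1$, only finitely many isomorphism classes of principal $G$-bundles on ${\mathcal E}$ are trivialised by pullback along $[n]\colon{\mathcal E}\ra{\mathcal E}$. In particular, only finitely many admit a reduction to a connected unipotent subgroup.
\end{cor}

\begin{proof}
As ${\mathcal E}$ is proper and $G$ is affine, a descent datum for $[n]$ on the trivial bundle is a homomorphism ${\mathcal E}[n]\ra G$. The group scheme ${\mathcal E}[n]$ is commutative and self-dual, so $\Hom({\mathcal E}[n],{\mathbb G}_a)\iso\Lie({\mathcal E}[n])$ has dimension at most $1$. The first assertion follows from Theorem~\ref{thm:scheme}. Since $[p]$ induces zero on $H^1({\mathcal E},{\mathcal O})$, a bundle for a connected unipotent group of dimension at most $m$ is trivialised by $[p^m]$. This gives the second.
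\end{proof}

\noindent For ordinary ${\mathcal E}$ and connected $G$, the last assertion follows from the identification of unipotent bundles with unipotent classes due to Fr\u{a}\c{t}il\u{a}, Gunningham and Li \cite{FGL}. Their theorem does not cover supersingular curves.

\section{Reduction to simple groups}
\label{sec:reduction}

From now on $H$ is a finite group. We use the nonabelian form of Shapiro's lemma \cite[Sec.\ 1]{BS}: if $H$ acts on a product $\prod G_i$ and permutes the factors transitively, and if $K$ is the stabiliser of $G_1$, then $H^1(H,\prod G_i)$ is in bijection with $H^1(K,G_1)$.

\begin{lem}
\label{lem:section}
If $(G,H)$ has finite type for every reductive $G$, then the same holds for every section of $H$.
\end{lem}

\begin{proof}
This is clear for quotients. Let $K\leq H$, let $G$ be reductive and let $\Pi$ be a product of copies of $G$ indexed by $H/K$. By Shapiro's lemma, $\Hom(K,G)/G$ is in bijection with the set of $\Pi$-conjugacy classes of splittings of $\Pi\rtimes H\ra H$. This set is finite, since $\Pi$ has finite index in the reductive group $\Pi\rtimes H$.
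\end{proof}

Call $H$ {\em critical} if $(G,H)$ has infinite type for some reductive $G$, but this is true of no proper section of $H$.

\begin{prop}
\label{prop:critical}
Let $H$ be critical with a cyclic Sylow $p$-subgroup $U$. Then $U\neq 1$, $H$ is nonabelian simple and $p\in\{3,5\}$. Moreover, $(G,H)$ has infinite type for some adjoint simple group $G$ of exceptional type for which $p$ is bad.
\end{prop}

\begin{proof}
Let $G$ be reductive with $(G,H)$ of infinite type. By Theorem~\ref{thm:scheme}, $1\neq U\neq H$. Let $N$ be a proper nontrivial normal subgroup of $H$. As $(G,N)$ has finite type, some $\tau\in\Hom(N,G)$ has infinitely many pairwise non-conjugate extensions to $H$. These induce representations of $H/N$ in $G_1=N_G(\tau(N))/\tau(N)$. Since $\tau(N)$ is finite, $(G_1,H/N)$ has infinite type. If $N$ is a $p'$-group then $G_1$ is reductive \cite[Cor.\ 3.16 and Sec.\ 6]{BMR}, which contradicts criticality. Nor can $H/N$ be a $p'$-group, because a $p'$-group has finitely many classes of representations in any algebraic group \cite[Lem.\ 4.8]{LM}. So $p$ divides both the order and the index of $N$.

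Suppose $H$ is not simple, and take $N$ to be minimal normal. If $N$ is abelian then it has order $p$. The normal subgroup $C_H(N)$ then has index prime to $p$, so $N$ is central. It follows that $N_H(U)$ centralises $U$. By Burnside's theorem, $H$ has a normal $p$-complement, which we have excluded. If $N$ is nonabelian then $NU$ has no normal $p$-complement. So some $p'$-element $y$ of $NU$ normalises $U$ without centralising it. Then $y\in N$ and $U=[U,y]\leq N$, which we have also excluded. Hence $H$ is nonabelian simple, and $p\neq 2$ by Burnside's theorem.

Let $A$ be the adjoint quotient of $G^0$. The map $G\ra\Aut(A)$ has image of finite index, and the identity component $Z$ of its kernel is a torus. As $H^1(H,Z)$ is finite for every action of $H$ on $Z$, the pair $(\Aut(A),H)$ has infinite type. So $H^1(H,A)$ is infinite for some action of $H$ on $A$. By Shapiro's lemma, $(\Aut(A_0),K)$ has infinite type for some simple factor $A_0$ of $A$ and some $K\leq H$. Criticality gives $K=H$. Since $H$ is perfect and $\Aut(A_0)/A_0$ is solvable, $(A_0,H)$ has infinite type. But $(A_0,U)$ has finite type, so $p$ is bad for $A_0$ by Theorem~\ref{thm:good}. As $p$ is odd, $A_0$ is exceptional and $p\in\{3,5\}$.
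\end{proof}

\begin{lem}
\label{lem:list}
Let $H$ be a critical group satisfying (i)--(iii) of Theorem~\ref{thm:main}. Then one of the following holds:
\begin{itemize}
\item[(a)] $p=3$ and $H\iso\PSL_2(q)$ with $q\in\{13,17,32,37\}$;
\item[(b)] $p=5$ and $H$ is isomorphic to $\Sz(8)$, $\Sz(32)$ or $\PSL_2(q)$ with $q$ one of $11$, $16$, $19$, $29$, $31$, $41$, $49$, $61$;
\item[(c)] $p=5$ and $H\iso\Alt_5$.
\end{itemize}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:critical}, $H$ is a simple subgroup of an adjoint exceptional group, with nontrivial cyclic Sylow $p$-subgroups. If $H$ is of Lie type in characteristic $p$ then it is $\PSL_2(5)\iso\Alt_5$ with $p=5$, or ${}^2G_2(3)'\iso\PSL_2(8)$ with $p=3$.

The other simple subgroups are listed in \cite{LS99}; see also \cite[Ch.\ 1]{litterick}. For $p=3$, those with nontrivial cyclic Sylow subgroups are $\Alt_5$, $\PSL_2(7)$, $\PSL_2(8)$, the groups in (a), and the following groups containing $\Alt_5$: $\PSL_3(5)$, and $\PSL_2(q)$ for $q\in\{11,16,19,25,29,31,41,49,61\}$. For $p=5$, they are the groups in (b) and the following groups containing $\Alt_6$: $\Alt_n$ for $6\leq n\leq 9$, $M_{11}$, $M_{12}$, $M_{22}$, $\PSL_3(4)$, ${\rm PSU}_4(2)$ and ${\rm Sp}_6(2)$.
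\end{proof}

\section{1-cohomology and normal cones}
\label{sec:cone}

The following notation is used for the rest of the paper. The group $G$ is connected and reductive, $\omega\in\Hom(H,G)$ is $G$-cr, $M$ is the reductive group $C_G(\omega(H))^0$, $S$ is a maximal torus of $M$ and $L=C_G(S)$. Unless we say otherwise, $H$ acts on $\g$ through $\omega$. Set $O=G\cdot\omega$ and
$$ E=H^1(H,\g),\qquad \ovl{E}=Z^1(H,\g)/T_\omega O. $$
The $M$-module $\ovl{E}$ is a quotient of $E$, and $\ovl{E}=E$ if $\dim M=h^0(\g)$.

Let $Y$ be an irreducible closed $G$-stable subvariety of $\Hom(H,G)$ containing $\omega$, and let $I\subseteq k[Y]$ be the ideal of $O$. We write $C(Y)\subseteq\ovl{E}$ for the fibre over $\omega$ of the normal cone ${\rm Spec}\bigoplus_{n\geq0} I^n/I^{n+1}$.

\begin{lem}
\label{lem:cone}
\begin{itemize}
\item[(a)] $C(Y)$ is a closed $M$-stable subset of the nullcone of $\ovl{E}$, of dimension $\dim Y-\dim O$. It is the image of the tangent cone of $Y$ at $\omega$.
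\item[(b)] Suppose each point in a dense subset of $Y$ is fixed by a connected (resp.\ connected unipotent) subgroup of $G$ of dimension at least $m$. Then each point of $C(Y)$ is fixed by such a subgroup of $M$.
\item[(c)] If $p\neq 2$ and $\ovl{E}=E$, then every $x\in C(Y)$ satisfies $[x,x]=0$ in $H^2(H,\g)$, where the cup product is formed using the Lie bracket.
\end{itemize}
\end{lem}

\begin{proof}
Let ${\mathcal Y}$ be the spectrum of the Rees algebra $k[Y][t,It^{-1}]$. It is an irreducible $G$-variety. The locus $t\neq0$ is $Y\times k^*$, and the locus $t=0$ is the normal cone, which therefore has dimension $\dim Y$.

(a) The normal cone maps equivariantly onto $O$, so $\dim C(Y)=\dim Y-\dim O$. By homogeneity, each $I^n/I^{n+1}$ is locally free on the smooth variety $O$. So $Y$ is normally flat along $O$, and its tangent cone at $\omega$ is the preimage of $C(Y)$ in $Z^1(H,\g)$ \cite[Ch.\ II, Sec.\ 1]{hironaka}.

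As $Y$ is irreducible and has finitely many closed orbits, $k[Y]^G=k$. By geometric reductivity, an invariant in $I^n/I^{n+1}$ with $n>0$ has a power that lifts to an invariant in $I$, and this lift is zero. So the zero section is the only closed orbit in the normal cone. Hence $C(Y)$ lies in the nullcone.

(b) It is enough to show that the points of ${\mathcal Y}$ with the stated property form a closed set. In the first case this is upper semicontinuity of stabiliser dimension. In the second, let $B$ be a Borel subgroup of $G$. The set of $y\in{\mathcal Y}$ with $\dim R_u(B)_y\geq m$ is closed and $B$-stable, so its $G$-saturation is closed.

(c) A vector $c$ in the tangent cone extends to a $k[t]/(t^3)$-point of the scheme of representations. The obstruction to such an extension is the class $\frac12[c,c]$; cf.\ \cite[Sec.\ 1.4]{goldman}.
\end{proof}

\begin{cor}
\label{cor:linear}
Let $M_1$ be a connected reductive group with $S\leq M_1\leq M$. If $M_1$ has finitely many orbits on its nullcone in $E$, then only finitely many conjugacy classes degenerate to $\omega$.
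\end{cor}

\begin{proof}
By the Hilbert--Mumford theorem, every $M$-orbit in the nullcone of $\ovl{E}$ meets the image of the $S$-nullcone of $E$. So there are finitely many such orbits. For any $Y$ as above, $C(Y)$ therefore contains an orbit of dimension $\dim Y-\dim O$. Its points have stabilisers of dimension $\dim G-\dim Y$. By Lemma~\ref{lem:cone}(b), $Y$ has a dense orbit. The result follows by noetherian induction.
\end{proof}

\begin{lem}
\label{lem:overgroup}
Suppose $\omega(H)\leq G_1\leq G$ and $H^1(H,\g/\Lie(G_1))=0$. Then every representation that degenerates to $\omega$ is conjugate to one with image in $G_1$.
\end{lem}

\begin{proof}
Consider the scheme of pairs $(\rho,gG_1)$ such that $\rho(H)$ fixes $gG_1\in G/G_1$. Its projection to the scheme of representations is smooth at $(\omega,G_1)$, because the obstruction to lifting a fixed point across a small extension of artinian rings lies in $H^1(H,\g/\Lie(G_1))$. So the image, which is $G$-stable, contains a neighbourhood of $\omega$.
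\end{proof}

\section{Four infinite families}
\label{sec:families}

We often denote a simple module by its dimension, in bold.

\begin{lem}
\label{lem:maxpar}
Let $G$ be simple and let $P=L\ltimes V$ be a maximal parabolic subgroup. Suppose $V$ is a central extension of an $L$-module $V_1$ by an $L$-module $V_2$. Let $\omega\in\Hom(H,L)$ be $L$-irreducible, with $h^1(V_1)\geq2$ and $h^2(V_2)=0$. Then $(G,H)$ has infinite type.
\end{lem}

\begin{proof}
Each nonzero $x\in H^1(H,V_1)$ lifts to a $1$-cocycle with values in $V$, and so gives a lift $\rho_x\in\Hom(H,P)$ of $\omega$. If $\rho_x$ and $\rho_y$ are $P$-conjugate then $x$ and $y$ lie in the same orbit of $C_L(\omega(H))$. This group has dimension $1$, so we obtain infinitely many $P$-conjugacy classes.

Suppose $\rho_y=g\cdot\rho_x$ with $g\notin P$. Then $\rho_y(H)\leq P\cap gPg^{-1}$. Let $L_1$ be the Levi subgroup of $P$ containing a maximal torus of this intersection. The intersection projects onto the parabolic subgroup $L_1\cap gPg^{-1}$ of $L_1$, and this is all of $L_1$ by irreducibility. So $gPg^{-1}$ is opposite to $P$, and $\rho_y(H)\leq L_1$. Then $\rho_y$ is $V$-conjugate to $\omega$, contradicting $y\neq0$.
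\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
We can take $G$ to be simply connected. In the first three cases we apply Lemma~\ref{lem:maxpar}. Note that $h^2(k)=0$ in each, since $p$ does not divide the order of the Schur multiplier.
\smallskip

\noindent (a) {\bf $H=\Alt_5$, $p=3$, $G=F_4$.} Take $L$ of type $B_3$, so that $V_1$ is the spin module and $V_2$ is the natural module. We have $h^1({\bf 4})=1$ and $\Lambda^2{\bf 4}={\bf 3}\oplus{\bf 3}'$, where ${\bf 3}$ and ${\bf 3}'$ are projective and non-isomorphic. Use ${\bf 4}$ to define $\omega\colon H\ra\SL_4(k)={\rm Spin}_6(k)\leq{\rm Spin}_7(k)$. Then $V_2=k\oplus{\bf 3}\oplus{\bf 3}'$ has no nonzero totally isotropic submodule, so $\omega$ is $L$-irreducible. Also $h^2(V_2)=0$, and $V_1={\bf 4}\oplus{\bf 4}$ has $h^1(V_1)=2$.
\smallskip

\noindent (b) {\bf $H=\PSL_2(7)$, $p=3$, $G=E_6$.} Take $L$ of type $A_5$, and let $\omega$ be given by the simple module ${\bf 6}$. Then $V_2=k$ and $V_1=\Lambda^3{\bf 6}$. The Brauer character of $V_1$ takes the values $20,-4,0,-1$ on elements of order $1,2,4,7$. So the composition factors of $V_1$ are ${\bf 7},{\bf 7},{\bf 3},{\bf 3}^*$. The last two are projective, ${\bf 7}$ has no self-extensions, and $h^1({\bf 7})=1$. Hence $h^1(V_1)=2$.
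\smallskip

\noindent (c) {\bf $H=\Alt_6$, $p=5$, $G=E_8$.} Take $L$ of type $E_7$, so that $V_2=k$ and $\dim V_1=56$. Use the simple module ${\bf 8}$ to map $H$ into the subgroup $\SL_8(k)/\{\pm1\}$ of $[L,L]$. Then $V_1=\Lambda^2{\bf 8}\oplus\Lambda^2{\bf 8}^*$. The Brauer character of $\Lambda^2{\bf 8}$ takes the values $28,-4,1,0$ on elements of order $1,2,3,4$. So $\Lambda^2{\bf 8}={\bf 8}\oplus{\bf 10}\oplus{\bf 10}$, where ${\bf 10}$ is projective. (For subgroups $\Alt_6$ of $E_7$, cf.\ \cite{craven}.) As $h^1({\bf 8})=1$, we get $h^1(V_1)=2$.

The fixed spaces on $V_1$ of the unipotent radicals of the maximal parabolic subgroups of $L$ have dimensions $1,2,3,4,6,7,12$. No $H$-submodule of $V_1$ has one of these dimensions, so $\omega$ is $L$-irreducible.
\smallskip

\noindent (d) {\bf $H=\PSL_2(8)$, $p=3$, $G=E_8$.} The simple modules are $k$, a module $W$ of dimension $7$ with $h^1(W)=1$, and three projective modules of dimension $9$. Take $L$ of type $A_6$, and let $\omega$ be the inclusion $H={}^2G_2(3)'\leq G_2\leq\SL_7(k)$. Brauer characters show that every composition factor of $\Lambda^2W$ is isomorphic to $W$, and that the module $W_{27}$ in (\ref{eqn:G2}) is the sum of the three simple projective modules.

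Using the subsystem $A_1E_7$, with $A_6\leq E_7$, we label the weights of the two-dimensional torus $S$ on $\g$ by pairs of integers. The nonzero weights and their weight spaces, as $G_2$-modules, are as follows.
$$
\begin{array}{c|ccccc}
 \mbox{weight} & (\pm2,0) & (\pm1,\pm1) & (\pm1,\pm3) & (0,\pm2) & (0,\pm4)\\ \hline
 \mbox{module} & k & \Lambda^2W & W & \Lambda^3W & W
\end{array}
$$
The zero weight space has two-dimensional fixed space, so $h^0(\g)=6$. Write $V_{a,b}$ for the product of the root groups of weight $(a,b)$. The group $V_{0,2}V_{0,4}$ is a central extension of $\Lambda^3W$ by $W$. By (\ref{eqn:G2}), its subgroup $R$ of $G_2$-fixed points maps isomorphically onto the fixed line in $\Lambda^3W$. The same applies to the opposite weights. It follows that $\dim M=6$. So $\ovl{E}=E$, and $M$ is of type $A_1A_1$ with Borel subgroup $B=SV_{2,0}R$. Its Weyl group acts on the weights by sign changes.

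An element of $R$ acts on $V_{1,1}\times V_{1,3}$ by $(v,w)\mapsto(v,w+r\varphi(v))$, where $r\in k$ and $\varphi\colon\Lambda^2W\ra W$ is a fixed $H$-homomorphism. Choose a simple submodule $W_1\iso W$ of $\ker\varphi$, and set
$$ A=W_1\times V_{1,3}\times V_{0,4}. $$
No sum of two of the weights $(1,1),(1,3),(0,4)$ is a weight, so $A$ is a vector subgroup of $G$. It is normalised by $\omega(H)S$ and centralised by $R_u(B)$. Let $Y$ be the closure of $G\cdot\{c\,\omega\mid c\in Z^1(H,A)\}$. Each $c\,\omega$ is fixed by $R_u(B)$, so every orbit in $Y$ has dimension at most $246$.

As $\Lambda^2W$ has no trivial composition factor, the three-dimensional space $E_0=H^1(H,A)$ embeds in $E$. By Lemma~\ref{lem:cone}(a), $M\cdot E_0\subseteq C(Y)$. The group $R_u(B)$ acts trivially on $E_0$, and no nontrivial element of the Weyl group of $M$ permutes the three weights of $E_0$. So, by the Bruhat decomposition, the map $M\times^BE_0\ra E$ has a one-point fibre over any element of $E_0$ with three nonzero components. Thus $\dim M\cdot E_0=5$, and $\dim Y\geq\dim O+5=247$. Hence $Y$ contains infinitely many orbits.
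\end{proof}

\section{The groups $\PSL_2(q)$ and $\Sz(q)$}
\label{sec:simple}

\begin{lem}
\label{lem:fixed}
Let $p$ be odd, and let $K$ be an irreducible subgroup of a simply connected group of type $E_6$ or $E_7$. In the first case, the fixed space of $K$ on a $27$-dimensional minuscule module has dimension at most $1$, and if it is nonzero then $K$ lies in a subgroup $F_4$. In the second case, $K$ fixes no nonzero vector of the $56$-dimensional module.
\end{lem}

\begin{proof}
In each module the nullcone is the zero set of one invariant form, so it meets every plane nontrivially. By Kempf's theorem, $K$ fixes no nonzero vector in the nullcone. Every other vector has stabiliser $F_4$ or $E_6$, respectively, and the latter lies in a proper Levi subgroup.
\end{proof}

\begin{prop}
\label{prop:simple}
Let $H$ and $p$ be as in Lemma~\ref{lem:list}(a) or (b), and let $G$ be an adjoint exceptional group for which $p$ is bad. Then $(G,H)$ has finite type.
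\end{prop}

\begin{proof}
Let $D$ be as in (\ref{eqn:pressure}). For six of the groups $\PSL_2(q)$, the dimensions of $D$ and of the other nontrivial simple modules are as follows.
$$
\begin{array}{c|cccccc}
 (p,q) & (3,13) & (3,17) & (5,11) & (5,16) & (5,19) & (5,29)\\ \hline
 \dim D & 13 & 16 & 11 & 16 & 18 & 28\\
 \mbox{others} & 7,\ 12 & 9,\ 18 & 5,\ 10 & 15,\ 17 & 9,\ 20 & 15,\ 28,\ 30
\end{array}
$$
For the remaining groups $\dim D\geq31$. They have no nontrivial simple module of dimension at most $14$, apart from two $14$-dimensional modules for $\Sz(8)$, which are not self-dual.

Let $\omega$ be $G$-cr. We verify the hypothesis of Corollary~\ref{cor:linear}. We can assume $L\neq G$. Write $\g_\alpha$ for the weight spaces of $S$ on $\g$ with $\alpha\neq0$. The hypothesis holds with $M_1=S$ if
\begin{itemize}
\item[($*$)] $h^1(\g_\alpha)\leq1$ for all $\alpha$, and $h^1(\g_\alpha)=0$ outside one pair of opposite weights.
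\end{itemize}

Let $\widetilde{L}$ be the simply connected cover of $[L,L]$. It embeds in the simply connected cover of $G$, which maps bijectively to $G$ unless $G=E_7$ and $p=3$. So if $\omega$ is nontrivial, it lifts to an irreducible embedding of a group $\widetilde{H}$ in $\widetilde{L}$. Here either $\widetilde{H}=H$, or $G=E_7$ and $\widetilde{H}=\SL_2(q)$ with $q\in\{13,17,37\}$. In the second case, the faithful simple modules of dimension at most $12$ have dimension $6$ or $12$ (for $q=13$) or $8$ (for $q=17$), and all are symplectic.

In every case the nontrivial simple $\widetilde{H}$-modules have dimension at least $5$. So $\widetilde{L}$ has no factor of type $A_1$, $A_2$, $A_3$ or $B_2$, and hence it is trivial or simple. We go through the possible types.
\smallskip

\noindent {\bf Trivial, $A_4$, $B_3$, $C_3$ or $D_4$.} Every $\g_\alpha$ has dimension at most $10$, except for one pair of dimension $14$ in type $C_3$. As $\dim D\geq11$, ($*$) holds.
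\smallskip

\noindent {\bf $A_5$, $A_6$ or $A_7$.} The natural module $W$ is simple, and the $\g_\alpha$ are exterior powers of $W$. Type $A_7$ would require $G=E_8$ and a simple $H$-module of dimension $8$, so it does not occur. In type $A_5$ we have $\widetilde{H}=\SL_2(13)$, and $W$ is projective. The centre of $\widetilde{H}$ acts trivially on $\g$, so each $\g_\alpha$ is $k$, $\Lambda^2W$ or $\Lambda^2W^*$. Hence $h^1(\g_\alpha)=0$.

In type $A_6$ we have $\widetilde{H}=\PSL_2(13)$. Both simple modules of dimension $7$ arise from embeddings of $H$ in $G_2$. A Sylow $3$-subgroup $U$ has order $3$ and dihedral normaliser of order $12$. So by the Green correspondence, $W|_U$ is the sum of $k$ and a free module. Then $\Lambda^2W$ is projective, and so is $W_{27}$ by (\ref{eqn:G2}). Since $h^1(k)=h^1(W)=0$, again $h^1(\g_\alpha)=0$ for all $\alpha$.
\smallskip

\noindent {\bf $D_6$ or $D_7$.} By irreducibility, the natural module is a direct sum of pairwise non-isomorphic orthogonal simple modules. Suppose $\widetilde{H}\neq H$. Then $\widetilde{L}={\rm Spin}_{12}(k)$, and the central involution of $\widetilde{H}$ acts trivially on a half-spin module $\g_\alpha$. So it acts as $-1$ on the natural module. This is impossible, as the relevant faithful simple modules are symplectic.

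So $\widetilde{H}=H$, and the dimensions of the summands are $11+1$ for $q=11$, or $12$, $13+1$ or $7+7$ for $q=13$. In the first three cases an involution has a $6$-dimensional $(-1)$-eigenspace, so its lifts to the spin group have order $4$, a contradiction. In the last case the natural module is $W\oplus W'$, with $W$ and $W'$ as in type $A_6$. The $\g_\alpha$ consist of a pair isomorphic to $W\oplus W'$ and a pair isomorphic to $(k\oplus W)\otimes(k\oplus W')$. As $(W\otimes W')|_U$ is the sum of $k$ and a free module, $h^1(W\otimes W')\leq1$. So ($*$) holds.
\smallskip

\noindent {\bf $D_5$ or $E_6$.} Let $W$ be a minuscule module of dimension $16$ or $27$, respectively. We claim that $h^1(W)\leq1$. If not, then $\dim W=27$, $[W:D]=2$ and $q\in\{11,13\}$. By (\ref{eqn:pressure}) and Lemma~\ref{lem:fixed}, $[W:k]\leq h^0(W)\leq1$. If $q=11$ then the composition factors have dimensions $11,11,5$, and an involution has trace $-1$. But involutions of $E_6$ have trace $3$ or $-5$ on $W$. (Traces here are Brauer character values.) If $q=13$ then $[W:k]=h^0(W)=1$, so the image of $\widetilde{H}$ lies in $F_4$. But $F_4$ has two trivial composition factors on $W$ when $p=3$. This proves the claim.

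Set $M_1=C_G([L,L])^0$. The $\g_\alpha$ of dimension greater than $10$ have sum $(W\otimes W_0)\oplus(W\otimes W_0)^*$ for a minuscule $M_1$-module $W_0$. If $G=E_8$ then $M_1$ acts as $\SL(W_0)$ and $\dim W_0\geq3$; otherwise it acts as $\GL(W_0)$. By the claim for $W$ and $W^*$, the $M_1$-nullcone of $E$ embeds in $\{(v,\xi)\in W_0\oplus W_0^*\mid\xi(v)=0\}$. This set consists of at most four orbits, as required.
\smallskip

\noindent {\bf $E_7$.} Here $G=E_8$, and the $\g_\alpha$ are trivial apart from one pair isomorphic to the $56$-dimensional module $W$. Suppose $h^1(W)\geq2$. By (\ref{eqn:pressure}) and Lemma~\ref{lem:fixed}, $[W:D]\geq[W:k]+2$, so $H$ appears in the table. For these groups $D$ is self-dual, and all self-dual simple modules are orthogonal. As $W$ is symplectic, its semisimplification is $W_1\oplus W_1^*$, where $\dim W_1=28$ and $[W_1:D]>[W_1:k]$.

The table leaves two possibilities: $q=11$ and the factors of $W_1$ have dimensions $11,11,5,1$; or $q=29$ and $W_1=D$. In both, an involution has trace $0$ on $W$. But non-central involutions of $\widetilde{L}$ have trace $\pm8$. So ($*$) holds.
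\end{proof}

\section{The group $\Alt_5$ in characteristic 5}
\label{sec:alt5}

In this section $p=5$, $H=\Alt_5$ and $G=E_8$. We prove the following.

\begin{prop}
\label{prop:alt5}
The pair $(G,H)$ has finite type.
\end{prop}

The simple modules are $k$, ${\bf 3}$ and the projective module ${\bf 5}$. The projective covers $Q_1$ of $k$ and $Q_3$ of ${\bf 3}$ have Loewy layers $k\,|\,{\bf 3}\,|\,k$ and ${\bf 3}\,|\,k\oplus{\bf 3}\,|\,{\bf 3}$. We have $h^1({\bf 3})=h^2({\bf 3})=1$ and $h^1(k)=h^2(k)=0$, and
$$ {\bf 3}\otimes{\bf 3}=k\oplus{\bf 3}\oplus{\bf 5},\qquad {\bf 3}\otimes{\bf 5}=Q_3\oplus{\bf 5},\qquad \Lambda^2{\bf 5}=Q_3. $$

Suppose the proposition is false. Then some irreducible closed $G$-stable subvariety $Y$ of $\Hom(H,G)$ has no dense orbit. Let $\omega\in Y$ be $G$-cr and set $C=C(Y)$. Define $d$ by
\begin{equation}
\label{eqn:d}
 3[\g:k]-[\g:{\bf 3}]=5d+4.
\end{equation}
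Every $\rho\in Y$ degenerates to $\omega$, so it gives the same value of $d$.

\begin{lem}
\label{lem:generic}
We have $\dim C=\dim M-d$, and each point of $C$ is fixed by a connected unipotent subgroup of $M$ of dimension at least $d+1$.
\end{lem}

\begin{proof}
By Lawther's tables \cite{lawther} and the centraliser dimensions in \cite[Table 22.1.1]{LS12}, every $u\in G$ with $u^5=1$ satisfies $\dim C_G(u)=\dim\g^u$, unless $u$ lies in the class $A_4+A_3$. In that case $u$ has two Jordan blocks of size $4$ on $\g$, and $48$ of size $5$. By Lemma~\ref{lem:smooth}, all $\rho$ outside finitely many conjugacy classes send elements of order $5$ into this class. The prime $5$ is good for every proper Levi subgroup. So by Theorem~\ref{thm:good}, $C_G(\rho(H))^0$ is unipotent for all $\rho$ outside finitely many classes. The $\rho\in Y$ with both properties therefore form a dense subset of $Y$.

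Let $H$ act on $\g$ through such a $\rho$, and let $\Omega$ be the radical of $Q_1$. The Sylow normaliser in $H$ is dihedral of order $10$. It has two indecomposable modules of dimension $4$, with Green correspondents $\Omega$ and $\Omega^*$. As $\g$ is self-dual, it is the sum of $\Omega\oplus\Omega^*$ and a projective module. By (\ref{eqn:d}), $Q_1$ occurs $d$ times as a summand. Hence $h^0(\g)=d+1$ and $h^1(\g)=1$.

By (\ref{eqn:Z1}), $\dim Y\leq248-d$, while $\dim G\cdot\rho\geq247-d$. As $Y$ has no dense orbit, both are equalities. Now apply Lemma~\ref{lem:cone}.
\end{proof}

\begin{lem}
\label{lem:table}
We have $\ovl{E}=E$, and one of the following rows describes $\omega$.
$$
\begin{array}{c|c|c|c}
 L & M & \mbox{composition factors of the $M$-module $E$} & d\\ \hline
 A_2 & E_6 & {\bf 27},\ {\bf 27}^*,\ k & 35\\
 D_4 & D_4 & {\bf 8},\ {\bf 8}',\ {\bf 8}'',\ k & 11\\
 A_2A_2 & G_2G_2 & {\bf 7}\otimes{\bf 7},\ k & 6\\
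 D_4A_2 & A_2 & {\bf 19},\ k & 0
\end{array}
$$
Here the highest weight of ${\bf 19}$ is twice the highest root.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:linear}, $L\neq G$ and $\omega$ is nontrivial. The group $[L,L]$ is simply connected, and $H$ maps irreducibly to each simple factor. So a classical factor has type $A_2$, $A_4$ or $D_4$, with natural module ${\bf 3}$, ${\bf 5}$ or ${\bf 3}\oplus{\bf 5}$.

Choose generators $y_1,y_2,y_3$ of $H$ of orders $2,3,5$ with product $1$. Scott's inequality \cite{scott} states that
$$ \sum_i\dim(y_i-1)W\geq2\dim W-h^0(W)-h^0(W^*) $$
for every module $W$. An irreducible subgroup of $E_6$ or $E_7$ fixes no nonzero element of the Lie algebra, since for $p=5$ the stabiliser of such an element lies in a proper parabolic subgroup. On the Lie algebra of simply connected $E_7$ the left-hand side is at most $64+90+106<266$, so there is no factor $E_7$. On that of $E_6$ it is at most $40+54+62=156$. Equality forces $y_1$ and $y_2$ to have centralisers $A_1A_5$ and $A_2A_2A_2$. Then on ${\bf 27}$ the left-hand side is at most $12+18+21=51$. So $h^0({\bf 27})+h^0({\bf 27}^*)\geq3$, contradicting Lemma~\ref{lem:fixed}.

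Suppose $L$ has a factor $A_4$. This is a factor of a subsystem subgroup $G_1$ of type $A_4A_4$ containing $L$. The module $\g/\Lie(G_1)$ is a sum of tensor products, each with a factor ${\bf 5}$ or $\Lambda^2{\bf 5}$, so it is projective. By Lemma~\ref{lem:overgroup} and Theorem~\ref{thm:good} for $G_1$, $Y$ has finitely many orbits, a contradiction. This leaves the four types in the table, each of which determines $\omega$ up to conjugacy.

In each case we will see that $\g$ is a sum of $\dim M$ copies of $k$, $\dim E$ copies of ${\bf 3}$, and copies of ${\bf 5}$ and $Q_3$. Then $\ovl{E}=E$ and $5d+4=3\dim M-\dim E$. The first two rows follow from the decompositions
\begin{align*}
 \g|_{A_2E_6}&=({\bf 8},{\bf 1})\oplus({\bf 1},{\bf 78})\oplus({\bf 3},{\bf 27})\oplus({\bf 3}^*,{\bf 27}^*),\\
 \g|_{D_4D_4}&=({\bf 28},{\bf 1})\oplus({\bf 1},{\bf 28})\oplus({\bf 8},{\bf 8})\oplus({\bf 8}',{\bf 8}')\oplus({\bf 8}'',{\bf 8}''),
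\end{align*}
because each $8$-dimensional module for the first factor restricts to $H$ as ${\bf 3}\oplus{\bf 5}$.

For the third row, embed $H$ in the first factor of $A_1G_2G_2\leq F_4G_2$. Then
$$ \g=\Lie(G_2G_2)\ \oplus\ {\bf 3}\otimes\big(({\bf 7},{\bf 7})\oplus k\big)\ \oplus\ {\bf 5}\otimes\big(({\bf 7},{\bf 1})\oplus({\bf 1},{\bf 7})\big). $$
So the connected centraliser of $H$ is $G_2G_2$. The centraliser of a maximal torus of this group has dimension $20$ and semisimple rank $4$, so it has type $A_2A_2$. Hence this embedding is conjugate to $\omega$.

For the last row, take $L\leq D_4D_4$, with $A_2$ a Levi factor of the second $D_4$. There are characters $\gamma_1,\gamma_2,\gamma_3$ of $S$ with sum zero such that the nonzero weights on $\g$ are $\pm\gamma_i$, $\gamma_i-\gamma_j$ and $\pm2\gamma_i$. The weight spaces are $({\bf 3}\oplus{\bf 5})\otimes{\bf 3}$, ${\bf 3}\oplus{\bf 5}$ and ${\bf 3}$, respectively. The non-projective part of the zero weight space is $k^2\oplus{\bf 3}^2$. So $h^0(\g)=8$. Elements of order $5$ have Jordan blocks of size $1$ on $\g$, so they are not in the class $A_4+A_3$. By Lemma~\ref{lem:smooth}, $\dim M=8$. So $M$ is of type $A_2$ with roots $\pm\gamma_i$. The module $E$ has dimension $20$, and its highest weight is twice a root. The simple module with this highest weight has dimension $19$.
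\end{proof}

In the first two rows, $d+1$ is the dimension of a maximal unipotent subgroup of $M$. Such a subgroup has fixed space on $E$ of dimension at most $4$. So Lemma~\ref{lem:generic} gives $\dim M-d=\dim C\leq d+5$, which is false in both rows.

In the last two rows, $E=E'\oplus k$ with $E'$ simple, because the Weyl module covering $E'$ has no trivial composition factor. As $C$ lies in the nullcone, $C\subseteq E'$.

\begin{lem}
\label{lem:quadratic}
In the last two rows there is a nonzero $M$-equivariant homogeneous quadratic map $\Phi\colon E'\ra E'$ that vanishes on $C$.
\end{lem}

\begin{proof}
The module $H^2(H,\g)$ has the same weights as $E$, so it too is isomorphic to $E'\oplus k$. Let $\Phi(x)$ be the component of $[x,x]$ in $E'$. It vanishes on $C$ by Lemma~\ref{lem:cone}(c).

In both rows we can take $L\leq D_4D_4$, with a factor $A_2$ of $L$ in the second $D_4$. The Lie algebra of this $D_4$ contains $H$-summands $\g_1,\g_2,\g_3$ of $\g$, each isomorphic to ${\bf 3}$, with distinct nonzero $S$-weights and with $[\g_1,\g_2]=\g_3$. So it is enough to show that the cup product
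$$ H^1(H,{\bf 3})\times H^1(H,{\bf 3})\ra H^2(H,{\bf 3}\otimes{\bf 3})=H^2(H,{\bf 3}) $$
is nonzero. If it were zero, there would be a uniserial module ${\bf 3}\,|\,k\,|\,{\bf 3}$. But $Q_3$ has no such quotient.
\end{proof}

\begin{lem}
\label{lem:A2}
$L$ is not of type $D_4A_2$.
\end{lem}

\begin{proof}
Suppose it is, so that $\dim C=8$. As an $\SL_3(k)$-module, $E'$ is the degree $6$ part of $k[t_1,t_2,t_3]/(t_1^5,t_2^5,t_3^5)$. For $x\in E'$, let $x_{ij}$ be the coefficient of $t_1^{2+i}t_2^{2-i+j}t_3^{2-j}$. This monomial has weight $i\alpha_1+j\alpha_2$, where $\alpha_1,\alpha_2$ are the simple roots.

The quadratic form $q(x)=\Phi(x)_{22}$ is nonzero, as $E'$ is simple. It involves only products $x_{ij}x_{2-i,2-j}$, and it is killed by the lowering operators $t_2\partial_1$ and $t_3\partial_2$. Write
$$ q=c_0x_{22}x_{00}+c_1x_{21}x_{01}+c_2x_{12}x_{10}+c_3x_{20}x_{02}+c_4x_{11}^2. $$
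The first operator gives $3c_0+4c_2=3c_1+8c_4=4c_2+3c_3=0$, and the second gives $3c_0+2c_1=0$. So up to a scalar, $(c_0,\ldots,c_4)=(1,1,3,1,-1)$.

Let $\Sigma$ be the set of $x\in E'$ such that $x_{20}x_{02}=0$, and $x_{ij}=0$ unless $i=2$ or $j=2$. It has dimension $4$ and is stable under the standard Borel subgroup of $M$, so $\dim M\cdot\Sigma\leq7$. We obtain a contradiction by showing that $C\subseteq M\cdot\Sigma$.

Let $0\neq x\in C$. By Lemma~\ref{lem:generic}, $x$ is fixed by a nontrivial connected unipotent subgroup. Let $z$ be a nonzero element of its Lie algebra. If $z$ is a root element, we can assume $z=t_1\partial_3$. Then $zx=0$ says that $x_{ij}=0$ unless $i=2$ or $j=2$, and $q(x)=0$ gives $x\in\Sigma$.

Otherwise $z$ is regular. By Kempf's theorem, we can assume that $z=t_1\partial_2+t_2\partial_3$ and that a dominant cocharacter sends $x$ to $0$. Then $x_{00}=0$, and $x_{ij}=0$ for $i+j<0$. The operator $z$ raises $i+j$ by $1$. It is injective on $\langle t_1^3t_3^3,\,t_1t_2^4t_3\rangle$ and on $\langle t_1^3t_2t_3^2,\,t_1^2t_2^3t_3\rangle$, so $x_{ij}=0$ for $i+j\leq1$. For $i+j=2$, the equation $zx=0$ gives $x_{11}=x_{02}=-x_{20}$. Hence $0=q(x)=-2x_{20}^2$, and $x\in\Sigma$.
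\end{proof}

\begin{lem}
\label{lem:G2G2}
$L$ is not of type $A_2A_2$.
\end{lem}

\begin{proof}
Suppose it is, so that $\dim C=22$. We have $E'=W\otimes W$, where $W$ is the space of octonions of trace zero. The cross product is the only $G_2$-equivariant product on $W$, up to a scalar. Write $x\in C$ as $\sum_{i=1}^sa_i\otimes b_i$, where $s$ is the rank of $x$. Then $\Phi(x)=0$ becomes
\begin{equation}
\label{eqn:cross}
 \sum_{i<j}(a_i\times a_j)\otimes(b_i\times b_j)=0.
\end{equation}
Let $A$ and $A'$ be the spans of the $a_i$ and of the $b_i$. We show that for each $s$, the possible $x$ form a set of dimension at most $21$.

We recall some standard facts. Let $\alpha$ and $\beta$ be the short and long simple roots of $G_2$. Choose a basis $v_3,v_2,v_1,v_0,v_{-1},v_{-2},v_{-3}$ of $W$, where $v_{\pm3},v_{\pm2},v_{\pm1},v_0$ have weights $\pm(2\alpha+\beta),\pm(\alpha+\beta),\pm\alpha,0$. Let $W_m$ be the span of the first $m$ vectors. For $a\neq0$, the space $\Ann(a)=\{b\mid a\times b=0\}$ is $ka$ unless $a$ lies in the $6$-dimensional isotropic cone. In that case it is conjugate to $\Ann(v_3)=W_3$. We have $v_1\times v_2\in k^*v_3$, and $v_0\times v_i\in k^*v_i$ for $i\neq0$.

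So the linearly independent pairs with cross product zero form a variety of dimension $9$, and the cross product does not vanish identically on any $3$-space. The conjugates of $W_3$ form a family of dimension $5$, as do those of $W_4=W_3^\perp$.

The tensors with $s\leq1$ form a variety of dimension $13$. If $s=2$ then $a_1\times a_2=0$ or $b_1\times b_2=0$, which gives dimension at most $9+14-4=19$.

If $s=3$, then by (\ref{eqn:cross}) the ranks of $\Lambda^2A\ra W$ and $\Lambda^2A'\ra W$ have sum at most $3$. By symmetry we can assume the first has rank at most $1$. An alternating form on a $3$-space has nonzero radical, so we can choose the basis with $A=\Ann(a_1)$. Then $a_2\times a_3\neq0$, so $b_2\times b_3=0$. The choices of $A$, $b_1$ and $(b_2,b_3)$ give dimension at most $5+7+9=21$.

Now let $s\geq4$. By Lemma~\ref{lem:generic}, $x$ is fixed by a connected unipotent group $R$ of dimension at least $7$. Its intersection $K$ with the first factor $G_2$ has positive dimension and fixes $A$ pointwise. A nonzero nilpotent element of $\Lie(G_2)$ whose kernel on $W$ has dimension at least $4$ is a long root element. For the highest root, the kernel is $W_5$ and the image is $W_2$. So we can assume $A\subseteq W_5$.

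Under the cross product, $W_5$ is a subalgebra, $W_2$ is an ideal and $W_5/W_2\iso{\mathfrak{sl}}_2$. Write the image of $x$ in $(W_5/W_2)\otimes W$ as $\sum_{i=1}^{s'}\ovl{a}_i\otimes b_i'$, where $s'=\dim A/(A\cap W_2)$ is its rank. The products $\ovl{a}_i\times\ovl{a}_j$ for $i<j$ are linearly independent. So (\ref{eqn:cross}) implies that all $b_i'\times b_j'$ vanish, whence $s'\leq2$. Thus $s=4$ and $W_2\subseteq A$. As $\SL_2(k)$ has two orbits on planes in ${\mathfrak{sl}}_2$, $A$ is conjugate to $W_4$ or to $\langle v_3,v_2,v_1,v_{-1}\rangle$.

In the second case, $A^\perp$ contains only one totally isotropic plane. A long root element killing $A$ has this plane as its image, and so is unique up to a scalar. Hence $\dim K=1$, and $R$ projects onto a maximal unipotent subgroup of the second factor $G_2$. This subgroup stabilises $A'$ and acts uniserially on $W$, so $A'$ is conjugate to $W_4$.

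By symmetry, it remains to count the $x$ with $A$ conjugate to $W_4$. For $x=\sum_{i=0}^3v_i\otimes b_i$, equation (\ref{eqn:cross}) says that $b_0\times b_1=b_0\times b_2=0$ and that $b_0\times b_3$ is a fixed multiple of $b_1\times b_2$. So $b_0$ is isotropic, $b_1$ and $b_2$ lie in $\Ann(b_0)$, and $b_3$ is determined modulo $\Ann(b_0)$. This gives dimension at most $5+6+3+3+3=20$.

Hence $\dim C\leq21$, a contradiction.
\end{proof}

All four rows of Lemma~\ref{lem:table} have been excluded, so Proposition~\ref{prop:alt5} is proved. We now drop the standing assumptions of this section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $(G,H)$ has finite type for every reductive $G$. By Lemma~\ref{lem:section}, the same is true of every section of $H$. By Theorem~\ref{thm:scheme}, no section is isomorphic to $({\mathbb Z}/p{\mathbb Z})^2$, so (i) holds. Conditions (ii) and (iii) follow from Theorem~\ref{thm:families}.

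Conversely, suppose $H$ satisfies (i)--(iii) and $(G,H)$ has infinite type for some reductive $G$. The three conditions pass to sections, so we can assume that $H$ is critical. By Proposition~\ref{prop:critical}, we can take $G$ to be adjoint and exceptional with $p$ bad; in particular, $G=E_8$ if $p=5$. Then $H$ is one of the groups in Lemma~\ref{lem:list}. This contradicts Proposition~\ref{prop:simple} or Proposition~\ref{prop:alt5}.
\end{proof}

\end{document}
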